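\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=18mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\I}{\mathbf 1}
\def\P{\mathbb P}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\<{\langle}
\def\>{\rangle}
\def\si{\sigma}
\def\vv{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title[Conditional McKean-Vlasov jump diffusions in arbitrary dimension]{Sharp ergodicity criteria for conditional McKean-Vlasov jump diffusions in arbitrary dimension}
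\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conditional law of a McKean-Vlasov SDE with idiosyncratic and common L\'evy noises, whose drift is dissipative only at large distances. Bao, Liu and Wang considered its exponential $L^1$-Wasserstein contraction in dimension one, for symmetric noises and weak interaction. We prove the contraction in every dimension, along every path of the common noise, and for noises that may be non-symmetric or singular. For rotationally invariant noises in dimension $d\ge2$, it holds for all such drifts if and only if the idiosyncratic L\'evy measure has infinite mass. In dimension one, by contrast, the common noise alone suffices. We also find the optimal range of the interaction strength under strong noise. It extends to the full dissipation rate for idiosyncratic noise and, in dimension one, to half of it for common noise.
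\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
When weakly interacting particles are exposed to the same random shocks, their empirical measure stays random in the mean-field limit. The limit is the conditional law of a McKean-Vlasov SDE with common noise. We consider the equation
\begin{equation}\label{SDE}
\d X_t=b(X_t,\mu_t)\,\d t+\si\,\d Z_t+\si_0\,\d Z^0_t,\qquad \mu_t:=\mathscr L_{X_t|\mathscr F^0_t},
\end{equation}
in $\R^d$, on the product of two filtered probability spaces $(\Omega^j,\mathscr F^j,(\mathscr F^j_t)_{t\ge0},\P^j)$, $j=0,1$. Here $\si,\si_0\in\R$, the common noise $Z^0$ is defined on $\Omega^0$, and the idiosyncratic noise $Z$ is defined on $\Omega^1$. Both are L\'evy processes without Gaussian part, and their L\'evy measures $\nu^0$ and $\nu$ satisfy
\begin{equation}\label{mom}
\int_{\R^d}(|a|\wedge|a|^2)\,(\nu+\nu^0)(\d a)<\infty.
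\end{equation}
No symmetry is assumed. We write $\W_1$ for the $L^1$-Wasserstein distance on the set $\mathscr P_1(\R^d)$ of probability measures with finite first moment, and $\mathcal W_1$ for the $L^1$-Wasserstein distance built on the metric space $(\mathscr P_1(\R^d),\W_1)$. Initial values are always integrable. The problem is to decide when any two conditional distribution flows satisfy
\begin{equation}\label{goal}
\mathcal W_1(\mathscr L_{\mu_t},\mathscr L_{\bar\mu_t})\le C\e^{-\lambda_0t}\,\mathcal W_1(\mathscr L_{\mu_0},\mathscr L_{\bar\mu_0}),\qquad t\ge0,
\end{equation}
with constants $C,\lambda_0>0$. By the Banach fixed point theorem, $(\mu_t)_{t\ge0}$ then has a unique invariant law with finite first moment, and converges to it exponentially fast.

For Brownian noises, the long-time behaviour of $(\mu_t)_{t\ge0}$ is studied in \cite{BW,CLY,DMT,Mai} and, with partially dissipative drifts in any dimension, in the recent work \cite{ZS}. For jump noises, the closest work is that of Bao, Liu and Wang \cite{BLW}. Their Theorem 1.2 asserts \eqref{goal} for weak interaction when $d=1$, both noises are symmetric and $\si\si_0\ne0$. It also assumes a uniform-in-time law of large numbers for the drift, and an integral test on the small jumps together with sign conditions on three derivatives. The case $d\ge2$ and the case of non-symmetric noises are left open there. We treat both.

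\subsection{Main results}
Throughout the paper, the drift satisfies the following condition.
\begin{enumerate}\it
\item[{\rm({\bf H})}] The map $b(\cdot,\mu)$ is continuous for each $\mu$, and there are $\lambda_1,\lambda_2,\ell_0>0$ and $\lambda_3\ge0$ such that, for $x,y\in\R^d$ and $\mu,\bar\mu\in\mathscr P_1(\R^d)$,
\begin{align*}
\<x-y,b(x,\mu)-b(y,\mu)\>&\le\big(\lambda_1\I_{\{|x-y|\le\ell_0\}}-\lambda_2\I_{\{|x-y|>\ell_0\}}\big)|x-y|^2,\\
|b(x,\mu)-b(x,\bar\mu)|&\le\lambda_3\W_1(\mu,\bar\mu).
\end{align*}
\end{enumerate}
This is the $d$-dimensional form of $({\bf H}_1)$ in \cite{BLW}, except that continuity is required there only for $\mu=\delta_0$. We use continuity only to solve the equation.

For $\delta>0$, let $\mathcal G_\delta=\{g\in C^1(\R^d):|\nabla g|\le1,\ |g|\le\delta\}$. For a L\'evy measure $\Pi$, set
\begin{equation}\label{kappa}
\kappa(\Pi)=\sup_{m,\delta}\bigg(m(\R^d)-\sup_{g\in\mathcal G_\delta}\Big|\int\nabla g\,\d m\Big|\bigg),\qquad Q_\Pi(r)=\int_{\{|a|\le r\}}|a|^2\,\Pi(\d a),
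\end{equation}
where the outer supremum is over $\delta>0$ and finite, compactly supported measures $m\le\Pi$. We shall ask one of the two L\'evy measures to satisfy the next condition.
\begin{enumerate}\it
\item[{\rm({\bf N})}] Either $\kappa(\Pi)>\lambda_1$, or
\begin{equation}\label{dini}
d=1\quad\text{and}\quad\int_0^1\frac{r}{Q_\Pi(r)}\,\d r<\infty.
\end{equation}
\end{enumerate}

\begin{remark}
The number $\kappa(\Pi)$ is the rate at which the jumps damp rapidly oscillating gradients. By Lemma \ref{lem-kappa}, it is at least the mass of the absolutely continuous part $\Pi_{\rm ac}$. It is infinite for every rotationally invariant $\Pi$ of infinite mass when $d\ge2$, and for every non-degenerate stable L\'evy measure, including the cylindrical and the one-sided ones. Condition ({\bf N}) is unchanged when the process is multiplied by a non-zero constant.
\end{remark}

Our first result is a pathwise contraction in every dimension.

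\begin{theorem}\label{thm1}
Let $d\ge1$ and $\si\ne0$, and let $\nu$ satisfy $({\bf N})$. There are $C\ge1$ and $\lambda>0$, depending only on $\lambda_1,\lambda_2,\ell_0,\si$ and $\nu$, such that two flows driven by the same common noise satisfy, almost surely,
\begin{equation*}
\W_1(\mu_t,\bar\mu_t)\le C\e^{-(\lambda-C\lambda_3)t}\,\W_1(\mu_0,\bar\mu_0),\qquad t\ge0.
\end{equation*}
In particular, \eqref{goal} holds whenever $\lambda_3<\lambda/C$.
\end{theorem}

On the line, the idiosyncratic noise may be arbitrary or absent.

\begin{theorem}\label{thm2}
Let $d=1$ and $\si_0\ne0$, and let $\nu^0$ satisfy $({\bf N})$. There are $C\ge1$ and $\lambda>0$, depending only on $\lambda_1,\lambda_2,\ell_0,\si_0$ and $\nu^0$, such that
\begin{equation*}
\mathcal W_1(\mathscr L_{\mu_t},\mathscr L_{\bar\mu_t})\le C(1+2C\lambda_3t)\,\e^{-(\lambda-2C\lambda_3)t}\,\mathcal W_1(\mathscr L_{\mu_0},\mathscr L_{\bar\mu_0}),\qquad t\ge0.
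\end{equation*}
In particular, \eqref{goal} holds whenever $\lambda_3<\lambda/(2C)$.
\end{theorem}

No common noise has this property when $d\ge2$.

\begin{theorem}\label{thm3}
Suppose that $\si Z$ has a finite L\'evy measure, and that either $d\ge2$ or $\si_0Z^0$ has a finite L\'evy measure too. Then there is a smooth Lipschitz drift, independent of the measure variable and satisfying $({\bf H})$ for some $\lambda_1,\lambda_2,\ell_0$, for which \eqref{goal} fails for every $C$, even with $\lambda_0=0$.
\end{theorem}

Call the pair of noises \emph{contractive} if, for all $\lambda_1,\lambda_2,\ell_0>0$, there are $C,\lambda_0,\lambda_3^*>0$ such that \eqref{goal} holds for every drift satisfying ({\bf H}) with $\lambda_3\le\lambda_3^*$. The three theorems and Lemma \ref{lem-kappa} give the following characterization.

\begin{corollary}\label{cor}
Let $\si\si_0\ne0$.
\begin{enumerate}
\item[{\rm(i)}] Let $d\ge2$, let $\nu$ be rotationally invariant or absolutely continuous, and let $\nu^0$ be arbitrary. The pair is contractive if and only if $\nu(\R^d)=\infty$.
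\item[{\rm(ii)}] Let $d=1$, and let $\nu$ and $\nu^0$ be absolutely continuous. The pair is contractive if and only if $\nu(\R)+\nu^0(\R)=\infty$.
\end{enumerate}
\end{corollary}

The last result measures how much a strong noise improves the rate.

\begin{theorem}\label{thm4}
Fix $\alpha\in(0,1)$.
\begin{enumerate}
\item[{\rm(i)}] If $\nu_{\rm ac}(\R^d)=\infty$ or $\nu$ satisfies \eqref{dini}, then for all large $|\si|$ Theorem $\ref{thm1}$ holds with $C=1+\alpha$ and $\lambda=\lambda_2/(1+\alpha)$.
\item[{\rm(ii)}] If $d=1$, and $\nu^0_{\rm ac}(\R)=\infty$ or $\nu^0$ satisfies \eqref{dini}, then for all large $|\si_0|$ Theorem $\ref{thm2}$ holds with these same constants.
\item[{\rm(iii)}] If $d\ge2$, $\nu^0_{\rm ac}(\R^d)=\infty$ and $b(\cdot,\mu)$ is Lipschitz uniformly in $\mu$, then for all large $|\si_0|$ and all $\si\in\R$, two flows driven by the same common noise satisfy
$$\E\W_1(\mu_t,\bar\mu_t)\le(1+\alpha)\,\e^{-(\lambda_2-3\lambda_3-\alpha)t}\,\E\W_1(\mu_0,\bar\mu_0),\qquad t\ge0.$$
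\end{enumerate}
\end{theorem}

Thus a strong idiosyncratic noise gives \eqref{goal} for any $\lambda_3<\lambda_2$, and on the line a strong common noise gives it for any $\lambda_3<\lambda_2/2$. Example \ref{exa} shows that both thresholds are optimal, and that the bound $\kappa(\nu)>\lambda_1$ cannot be lowered. We do not claim that the factor $3$ in (iii) is optimal.

\begin{remark}\label{rem-comp}
(1) \emph{Comparison with \cite{BLW}.} We need neither the law of large numbers $({\bf H}_2)$ nor the derivative conditions in $({\bf H}_3)$ of that paper. Its condition $({\bf H}_3)$ implies \eqref{dini} for the sum $\nu+\nu^0$, which therefore has infinite mass. So Theorems \ref{thm1} and \ref{thm2} cover its setting when both measures are absolutely continuous, and also when one of $Q_\nu,Q_{\nu^0}$ dominates a positive multiple of the other near $0$. One case of its statement is \emph{not} recovered here: both absolutely continuous parts have finite mass, and $\nu+\nu^0$ satisfies \eqref{dini} while neither summand satisfies ({\bf N}). Theorem \ref{thm3} shows that no condition on $\nu+\nu^0$ alone can suffice for $d\ge2$.

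(2) \emph{The case without common noise.} For $\si_0=0$, $L^1$-Wasserstein bounds were obtained in \cite{LMW,LW,Maj} by reflection and refined basic couplings. For instance, \cite[Theorem 1.1]{LW} requires the overlap $(\nu\wedge(\delta_x*\nu))(\R^d)$ to diverge at a prescribed speed as $x\to0$. Theorem \ref{thm1} allows singular L\'evy measures in every dimension, as well as finite ones. As far as we know, it is new even for $\si_0=\lambda_3=0$.

(3) \emph{Method.} We use no particle approximation. We freeze the common noise, as in the pathwise theory of \cite{CDFM}, and couple a finite part of the jumps by optimal transport. The quantity $\kappa$ is a dual form of a coarse Ricci curvature \cite{Oll} for a truncated distance; see \cite{ACJ,Vm} for jump processes. Concave distances are used as in \cite{Eb}, the separate treatment of small distances is in the spirit of \cite{HM}, and the use of steps of fixed length at intermediate distances comes from \cite{LW}. Theorem \ref{thm2} needs a further idea, because the drift then depends on the noise being coupled. We dominate the differences between particles from one side only, and recover the other side from their mean. Theorem \ref{thm3} uses the mechanism of shear-induced chaos \cite{LY}. Contraction under synchronous coupling for strong noise, as in Theorem \ref{thm4}(iii), was shown for diffusions in \cite{Mon}.
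\end{remark}

Section \ref{sec2} contains the pathwise representation of the flow, the lower bounds for $\kappa$ and the coupling. Section \ref{sec3} proves Theorems \ref{thm1}, \ref{thm2} and \ref{thm4}. Section \ref{sec4} proves Theorem \ref{thm3} and gives the examples.

\section{Preliminaries}\label{sec2}

Write $L=\si Z$, $L^0=\si_0Z^0$ and $\ell=2\ell_0$. Let $\beta$ be the Lipschitz function equal to $\lambda_1r$ on $[0,\ell_0]$, equal to $-\lambda_2r$ on $[\ell,\infty)$, and affine in between. Then $\beta(r)\le\lambda_1r$, and ({\bf H}) gives
\begin{equation}\label{drift}
\<x-y,b(x,\mu)-b(y,\bar\mu)\>\le|x-y|\big(\beta(|x-y|)+\lambda_3\W_1(\mu,\bar\mu)\big).
\end{equation}

\subsection{Pathwise representation of the conditional distribution flow}
The following lemma is routine; see also \cite{BLW2} for well-posedness.

\begin{lemma}\label{lem-flow}
Let $\mu\in\mathscr P_1(\R^d)$, and let $w$ be a c\`adl\`ag path with $w_0=0$. There is a unique measurable, locally bounded curve $t\mapsto S_t(\mu,w)\in\mathscr P_1(\R^d)$ with the following property. If $\phi_t(x)=\phi_t^{\mu,w}(x)$ solves
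\begin{equation}\label{frozen}
\phi_t(x)=x+\int_0^tb\big(\phi_s(x),S_s(\mu,w)\big)\,\d s+L_t+w_t,
\end{equation}
and $\xi\sim\mu$ is independent of $L$, then $\phi_t(\xi)\sim S_t(\mu,w)$. The map $S_t$ is measurable and depends on $w$ only through $w|_{[0,t]}$. Moreover,
\begin{equation}\label{cocycle}
\begin{gathered}
S_{s+t}(\mu,w)=S_t\big(S_s(\mu,w),w_{s+\cdot}-w_s\big),\\
\W_1\big(S_t(\mu,w),S_t(\bar\mu,w)\big)\le\e^{(\lambda_1+\lambda_3)t}\,\W_1(\mu,\bar\mu).
\end{gathered}
\end{equation}
The flow in \eqref{SDE} is $\mu_t=S_t(\mu_0,L^0)$, and $\sup_{t\le T}\E|X_t|\le c_T(1+\E|X_0|)$.
\end{lemma}

\begin{proof}
Replace $S_s(\mu,w)$ in \eqref{frozen} by a given measurable, locally bounded curve $(m_s)$. Then $\phi-L-w$ solves a Carath\'eodory ODE with a locally bounded, one-sided Lipschitz field, so it exists globally and is unique. We have
$$\<y,b(y+w_t,m_t)\>\le\lambda_1|y|^2+|y|\,|b(w_t,m_t)|.$$
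Hence It\^o's formula for $(1+|\phi_t-w_t|^2)^{1/2}$ and \eqref{mom} show that $\E|\phi_t(\xi)|$ is locally bounded. For two curves $m,\bar m$, \eqref{drift} yields
\begin{equation}\label{stab}
|\phi_t(x)-\bar\phi_t(y)|\le\e^{\lambda_1t}|x-y|+\lambda_3\int_0^t\e^{\lambda_1(t-s)}\W_1(m_s,\bar m_s)\,\d s.
\end{equation}
So the Picard iteration $m\mapsto(\mathscr L_{\phi_t(\xi)})_{t\ge0}$ converges locally uniformly to a unique fixed point. Measurability and non-anticipation pass to the limit, and \eqref{cocycle} follows from uniqueness, \eqref{stab} and Gr\"onwall's inequality. Fixing $\omega^0\in\Omega^0$ identifies $\mu_t$.

For the last bound, apply It\^o's formula to $(1+|\cdot|^2)^{1/2}$ along the iterates with $w=L^0$. Use $\<x,b(x,m)\>\le\lambda_1|x|^2+|x|(|b(0,\delta_0)|+\lambda_3m(|\cdot|))$, and conclude by Fatou's lemma.
\end{proof}

\subsection{Lower bounds for $\kappa$}

\begin{lemma}\label{lem-kappa}
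Let $\Pi$ be a L\'evy measure on $\R^d$.
\begin{enumerate}
\item[{\rm(i)}] We have $\kappa(\Pi)\ge\Pi_{\rm ac}(\R^d)$.
\item[{\rm(ii)}] If $d\ge2$ and $\Pi$ is rotationally invariant, then $\kappa(\Pi)\ge(1-d^{-1/2})\,\Pi(\R^d)$.
\item[{\rm(iii)}] Suppose that $\Pi\ge\int\!\int_0^\infty\delta_{r\theta}\,q(r)\,\d r\,\Sigma(\d\theta)$, where $q\ge0$, $\int_0^\infty q(r)\,\d r=\infty$, and $\Sigma$ is a finite measure on the unit sphere whose support spans $\R^d$. Then $\kappa(\Pi)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in\mathcal G_\delta$, and let $u$ be a unit vector.

(i) Let $m=\rho\,\d a\le\Pi$ be finite with compact support. For $\tilde\rho\in C_c^1(\R^d)$, integration by parts gives
$$\Big|\int\nabla g\,\d m\Big|\le\|\rho-\tilde\rho\|_{L^1}+\delta\|\nabla\tilde\rho\|_{L^1}.$$
This is arbitrarily small if we first choose $\tilde\rho$ and then $\delta$.

(ii) Let $s_r$ be the uniform probability on $\{|a|=r\}$, and write $\theta=a/|a|$. The divergence theorem on the sphere gives
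$\int(\nabla g-\<\nabla g,\theta\>\theta)\,\d s_r=\frac{d-1}{r}\int g\theta\,\d s_r$.
Therefore
$$\int\<u,\nabla g\>\,\d s_r\le\frac{(d-1)\delta}{r}+\int|\<u,\theta\>|\,\d s_r\le\frac{(d-1)\delta}{r}+d^{-1/2}.$$
Take for $m$ the restriction of $\Pi$ to $\{1/n\le|a|\le n\}$. Let $\delta\to0$, and then $n\to\infty$.

(iii) Define $m$ by replacing $q$ with $q_n=(q\wedge n)\I_{[1/n,n]}$. We have
$$\<u,\nabla g\>\le\<u,\theta\>\<\theta,\nabla g\>+1-\tfrac12\<u,\theta\>^2.$$
By the argument in (i), $\int\<\theta,\nabla g(r\theta)\>q_n(r)\,\d r\to0$ as $\delta\to0$, uniformly in $g$ and $\theta$. Thus $\kappa(\Pi)\ge\frac12\|q_n\|_{L^1}\min_{|u|=1}\int\<u,\theta\>^2\,\Sigma(\d\theta)$, which tends to infinity with $n$.
\end{proof}

\subsection{Coupling of the jumps by optimal transport}
For a finite measure $m$, let $\mathscr C(m,m)$ be the set of measures on $\R^d\times\R^d$ with both marginals equal to $m$. We use two standard facts \cite[Theorem 5.10 and Corollary 5.22]{Vil}. Let $m$ have compact support, and let $h\not\equiv0$ be continuous, concave and non-decreasing, with $h(0)=0$. Then
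\begin{equation}\label{KR}
\min_{\pi\in\mathscr C(m,m)}\int h(|z+a-\bar a|)\,\pi(\d a,\d\bar a)=\sup_g\int\big(g(a+z)-g(a)\big)\,m(\d a),
\end{equation}
where $g$ ranges over the functions with $|g(x)-g(y)|\le h(|x-y|)$. Also, a minimizer can be chosen measurably in $z$.

Call $(C,\lambda)\in[1,\infty)\times(0,\infty)$ \emph{admissible} for $\Pi$ if there is a continuous concave function $f$, with $f(0)=0$ and left derivative $1\le f'\le C$, that has the following property. For every $\vv>0$, there are a finite, compactly supported measure $m\neq0$ with $m\le\Pi$ on $\R^d\setminus\{0\}$, and a measurable family $\pi_z\in\mathscr C(m,m)$, such that for all $z\in\R^d$,
\begin{equation}\label{lyap}
\mathscr Af(z):=f'(|z|)\beta(|z|)+\int\big(f(|z+a-\bar a|)-f(|z|)\big)\,\pi_z(\d a,\d\bar a)\le-\lambda f(|z|)+\vv.
\end{equation}
The first term is read as $0$ at $z=0$. An atom of $m$ at the origin lets one of two coupled processes jump alone.

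\begin{proposition}\label{pro-adm}
If $\Pi$ satisfies $({\bf N})$, then it has an admissible pair.

Suppose further that $\Pi_{\rm ac}(\R^d)=\infty$ or that \eqref{dini} holds, and let $\alpha\in(0,1)$. Then, for all large $|\varsigma|$, the pair $(1+\alpha,\lambda_2/(1+\alpha))$ is admissible for the image $\Pi_\varsigma$ of $\Pi$ under $a\mapsto\varsigma a$.
\end{proposition}

\begin{proof}
Write $r=|z|$ and $r'=|z+a-\bar a|$. For $r=0$ and for $r>\ell$ we always take the diagonal coupling $a=\bar a$. Thus $\mathscr Af(0)=0$, and $\mathscr Af(z)=-\lambda_2rf'(r)$ for $r>\ell$.

\emph{$(i)$ The case $\kappa(\Pi)>\lambda_1$.} Choose $m$ and $\delta\le\ell$ for which the bracket in \eqref{kappa} has a value $k>\lambda_1$. Let $M=m(\R^d)$, and let $D$ be the diameter of the support of $m$. Apply \eqref{KR} with $h(r)=r\wedge\delta$. After adding a constant and mollifying, we may assume that the test function lies in $\mathcal G_\delta$. This class is translation invariant, so
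$$\int\big(g(a+z)-g(a)\big)\,m(\d a)=\int_0^1\!\int\<\nabla g(a+sz),z\>\,m(\d a)\,\d s\le(M-k)r.$$
We obtain couplings $\pi_z$ with
\begin{equation}\label{curv}
\int(r'\wedge\delta)\,\d\pi_z\le(M-k)r,\qquad r\le\delta.
\end{equation}
For $\delta<r\le\ell$, put $\pi_z=\pi_{\delta z/r}$. Choose $c$ large and $\theta>0$ small so that
$$\lambda_1\ell+\frac Mc-\frac{ck^2\delta^2}{2M}\le-1,\qquad\theta\big(\lambda_1+(1+D/\delta)M\big)\le\frac{k-\lambda_1}2,$$
and set
$$f_0(r)=r\wedge\delta+\theta G(r),\qquad G(r)=\int_0^r\e^{-c(s\wedge(\ell+D))}\,\d s.$$

Let $r\le\delta$. Then $r'\le\delta+D$, so $G(r')\le r'\le(1+D/\delta)(r'\wedge\delta)$. Since $f_0(r)\ge r$, \eqref{curv} gives
$$\mathscr Af_0(z)\le(1+\theta)\lambda_1r+\big(1+\theta(1+D/\delta)\big)(M-k)r-Mr\le-\frac{k-\lambda_1}{2}\,r.$$

Let $\delta<r\le\ell$, and put $v=(\delta-|\delta z/r+a-\bar a|)^+$. By \eqref{curv}, $\int v\,\d\pi_z\ge k\delta$, and hence $\int v^2\,\d\pi_z\ge k^2\delta^2/M$. If $v>0$, then $r'\le r-v$, so
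$$G(r')-G(r)\le-\e^{-cr}(\e^{cv}-1)/c\le-\e^{-cr}cv^2/2.$$
If $v=0$, then $r'\le\ell+D$ gives $G(r')-G(r)\le\e^{-cr}/c$. The term $r\wedge\delta$ has zero derivative here and cannot increase at a jump. Consequently,
$$\mathscr Af_0(z)\le\theta\e^{-cr}\Big(\lambda_1\ell+\frac Mc-\frac{ck^2\delta^2}{2M}\Big)\le-\theta\e^{-c\ell}.$$

In all ranges, therefore, $\mathscr Af_0(z)\le-c_0r\le-c_0f_0(r)/(1+\theta)$ for some $c_0>0$. The function $f=\theta^{-1}\e^{c(\ell+D)}f_0$ satisfies $f'\ge1$ and \eqref{lyap}.

\emph{$(ii)$ The case \eqref{dini}.} Write $Q=Q_\Pi$ and $\lambda_*=\lambda_1+\lambda_2$. Define $f$ by $f(0)=0$ and
$$f'(r)=\exp\Big(4\lambda_*\int_{r\wedge\ell}^\ell\frac{s}{Q(s/2)}\,\d s\Big),\qquad C:=f'(0+)<\infty.$$
Let $0<r\le\ell$. We have $f''\le0$ a.e., and $f''\le-2\lambda_*rf'(r)/Q(r/2)$ a.e.\ on $[r/2,r]$. So, for $|a|\le r/2$,
$$f(r+a)+f(r-a)-2f(r)=\int_{-|a|}^{|a|}(|a|-|s|)f''(r+s)\,\d s\le-\frac{\lambda_*rf'(r)}{Q(r/2)}\,a^2.$$
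For small $\eta>0$, let $m_\eta$ be the restriction of $\Pi$ to $\{\eta<|a|\le\ell\}$, and let $m=m_\eta+m_\eta(\R)\delta_0$. The measure
$$\int_{\{|a|\le r/2\}}\big(\delta_{(a,0)}+\delta_{(0,a)}\big)\,m_\eta(\d a)$$
has two equal marginals, dominated by $m$. Complete it on the diagonal to a coupling $\pi_z\in\mathscr C(m,m)$. Then
$$\mathscr Af(z)\le-\lambda_2rf'(r)+C\lambda_*r\Big(1\wedge\frac{Q(\eta)}{Q(r/2)}\Big).$$
As $\eta\to0$, the last term tends to $0$ uniformly in $r\in(0,\ell]$. Hence $(C,\lambda_2/C)$ is admissible. For $\Pi_\varsigma$ the constant is $C=\exp\big(4\lambda_*\int_0^{\ell/|\varsigma|}s\,Q(s/2)^{-1}\,\d s\big)$, which tends to $1$ as $|\varsigma|\to\infty$.

\emph{$(iii)$ The case $\Pi_{\rm ac}(\R^d)=\infty$ with $|\varsigma|$ large.} Let $f(r)=r+\alpha(r\wedge\ell)$. Choose a compactly supported measure $\rho\,\d a\le\Pi$ of mass $M=(2\lambda_1+\lambda_2+1)/\alpha$, and let $m$ be its image under $a\mapsto\varsigma a$.

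Let $g$ be a test function in \eqref{KR} with $h=f$. The function $g_1(x)=\inf_y(g(y)+|x-y|)$ is $1$-Lipschitz, and $g-g_1$ is $3$-Lipschitz with values in $[0,\ell]$. So, for any $\tilde\rho\in C_c^1(\R^d)$,
$$\int\big(g(a+z)-g(a)\big)\,m(\d a)\le\Big(M+3\|\rho-\tilde\rho\|_{L^1}+\frac{\ell}{|\varsigma|}\|\nabla\tilde\rho\|_{L^1}\Big)r.$$
For suitable $\tilde\rho$ and all large $|\varsigma|$, this is at most $(M+1)r$. With the optimal couplings, we get for $r\le\ell$
$$\mathscr Af(z)\le\big(2\lambda_1+M+1-(1+\alpha)M\big)r=-\lambda_2r.$$
The same bound holds for $r>\ell$, and $f(r)\le(1+\alpha)r$.
\end{proof}

We now turn \eqref{lyap} into a coupling of processes. Let $\Lambda$ be a L\'evy process whose L\'evy measure has an admissible pair $(C,\lambda)$. Fix $\vv>0$, take the corresponding $m$ and $(\pi_z)$, and let $M=m(\R^d)$. In law, $\Lambda$ is the sum of a L\'evy process $\Lambda'$ and an independent compound Poisson process, with jump times $T_1<T_2<\cdots$ of rate $M$ and jump law $m/M$. Set
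\begin{equation}\label{coup}
\Lambda_t=\Lambda'_t+\sum_{T_k\le t}A_k,\qquad\bar\Lambda_t=\Lambda'_t+\sum_{T_k\le t}\bar A_k.
\end{equation}
The marks are drawn successively, with the help of a c\`adl\`ag \emph{control} $(z_t)$. Here $z_t$ is a function of some independent initial data, of $\Lambda'|_{[0,t]}$, and of the triples $(T_k,A_k,\bar A_k)$ with $T_k\le t$. Given the initial data, $\Lambda'$, $(T_j)_{j\ge1}$ and the earlier marks, the pair $(A_k,\bar A_k)$ is drawn from $\pi_{z_{T_k-}}/M$.

\begin{lemma}\label{lem-coup}
Each process in \eqref{coup} is a copy of the given L\'evy process and is independent of the initial data.

Suppose further that $\E|z_0|<\infty$, that $|z_{T_k}|=|z_{T_k-}+A_k-\bar A_k|$, and that between the times $T_k$ the function $|z_t|$ is absolutely continuous with
$$\frac{\d}{\d t}|z_t|\le\beta(|z_t|)+\lambda_3\Delta_t\quad\text{a.e.},$$
where $\Delta_t\ge0$ and $\E\Delta_t$ is locally bounded. Then
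\begin{equation}\label{key}
\e^{\lambda t}\,\E|z_t|\le C\,\E|z_0|+\vv t\e^{\lambda t}+C\lambda_3\int_0^t\e^{\lambda s}\,\E\Delta_s\,\d s.
\end{equation}
\end{lemma}

\begin{proof}
The conditional law of $A_k$ is $m/M$, whatever the conditioning variables are. So $(A_k)$ is i.i.d.\ and independent of the initial data, $\Lambda'$ and $(T_j)$. The same holds for $(\bar A_k)$.

Between jumps, $\frac{\d}{\d t}f(|z_t|)\le f'(|z_t|)\beta(|z_t|)+C\lambda_3\Delta_t$ a.e. The kinks of $f$ cause no trouble, because the derivative of an absolutely continuous function vanishes a.e.\ on each level set. The point process $(T_k,A_k,\bar A_k)$ has compensator $\pi_{z_{t-}}(\d a,\d\bar a)\,\d t$, of finite rate, and the jumps of $f(|z_t|)$ are bounded. Hence
$$\e^{\lambda t}f(|z_t|)\le f(|z_0|)+\int_0^t\e^{\lambda s}\big(\lambda f(|z_s|)+\mathscr Af(z_s)+C\lambda_3\Delta_s\big)\,\d s+N_t$$
for a martingale $N$ with $N_0=0$. Take expectations, and use \eqref{lyap} and $r\le f(r)\le Cr$.
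\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm4}}\label{sec3}

\begin{proof}[Proof of Theorem $\ref{thm1}$]
By Proposition \ref{pro-adm}, the L\'evy measure of $L$ has an admissible pair $(C,\lambda)$. Fix a path $w$ and measures $\mu,\bar\mu$, and let $\Delta_t=\W_1(S_t(\mu,w),S_t(\bar\mu,w))$. This function is deterministic. Let $(\xi,\bar\xi)$ be an optimal coupling of $\mu$ and $\bar\mu$.

Apply the construction \eqref{coup} to $L$, with the control $z_t=Y_t-\bar Y_t$. Here $Y$ solves \eqref{frozen} with data $(\xi,\mu,\Lambda)$ in place of $(x,\mu,L)$, and $\bar Y$ solves it with data $(\bar\xi,\bar\mu,\bar\Lambda)$. The terms $w$ and $\Lambda'$ cancel in $z_t$, so \eqref{drift} shows that Lemma \ref{lem-coup} applies. By that lemma, $Y_t\sim S_t(\mu,w)$ and $\bar Y_t\sim S_t(\bar\mu,w)$, so $\Delta_t\le\E|z_t|$. Since $\Delta$ does not depend on $\vv$, we may let $\vv\to0$ in \eqref{key}:
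$$\e^{\lambda t}\Delta_t\le C\Delta_0+C\lambda_3\int_0^t\e^{\lambda s}\Delta_s\,\d s.$$
Gr\"onwall's inequality gives $\Delta_t\le C\e^{-(\lambda-C\lambda_3)t}\Delta_0$ for every $w$. It remains to take $w=L^0$.
\end{proof}

For Theorem \ref{thm2} we must couple the common noise, and this moves all particles at once. The next lemma controls all of them, from one side, by a single process.

\begin{lemma}\label{lem-dom}
Let $d=1$, and let $(C,\lambda)$ be admissible for the L\'evy measure of $L^0$. Let $\mu,\bar\mu\in\mathscr P_1(\R)$, $h\ge0$ and $\vv>0$. There are copies $w,\bar w$ of $L^0$ and a process $R\ge0$, jointly independent of $L$, such that
\begin{equation}\label{dom}
\phi_t^{\mu,w}(x)-\phi_t^{\bar\mu,\bar w}(y)\le R_t\quad\text{for all $t\ge0$ and all $x,y$ with }x-y\le h.
\end{equation}
Moreover, with $\Delta_t=\W_1(S_t(\mu,w),S_t(\bar\mu,\bar w))$,
\begin{equation}\label{domE}
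\e^{\lambda t}\,\E R_t\le Ch+\vv t\e^{\lambda t}+C\lambda_3\int_0^t\e^{\lambda s}\,\E\Delta_s\,\d s.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{coup} to $L^0$, independently of $L$, and call the two copies $w$ and $\bar w$. As control take the process $R$ defined by
$$R_0=h,\qquad\dot R_t=\beta(R_t)+\lambda_3\Delta_t\ \text{ between the $T_k$},\qquad R_{T_k}=|R_{T_k-}+A_k-\bar A_k|.$$
This is well defined because $S$ is non-anticipating. Since $\beta$ is Lipschitz and $\beta(0)=0$, we have $R\ge0$. By Lemma \ref{lem-flow}, $\E\Delta_t$ is locally bounded, so Lemma \ref{lem-coup} gives \eqref{domE}.

Let $U_t$ be the left side of \eqref{dom}, so that $U_0\le R_0$. Between jumps, $U$ is absolutely continuous. On $\{U_t>R_t\}$ we have $U_t>0$, and \eqref{drift} gives
$$\dot U_t-\dot R_t\le\beta(U_t)-\beta(R_t)\le{\rm Lip}(\beta)(U_t-R_t).$$
So the inequality $U\le R$ is preserved between jumps. It is also preserved at $T_k$, where $U$ changes by $A_k-\bar A_k$.
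\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm2}$]
Take $(C,\lambda)$ from Proposition \ref{pro-adm}, and put $\lambda'=\lambda-2C\lambda_3$. We use the following fact. If $V$ is integrable, $V\le R$ and $R\ge0$, then
\begin{equation}\label{oneside}
\E|V|=2\E V^+-\E V\le2\E R-\E V.
\end{equation}
Let $(\xi,\bar\xi)$ be an optimal coupling of $\mu$ and $\bar\mu$, independent of everything else.

\emph{$(i)$ Contraction of the particle flow.} We claim that, for every $\mu$,
\begin{equation}\label{tag}
\E\big|\phi_t^{\mu,L^0}(x)-\phi_t^{\mu,L^0}(y)\big|\le C\e^{-\lambda't}|x-y|.
\end{equation}
Let $h=x-y>0$, and apply Lemma \ref{lem-dom} to the pair $(\mu,\mu)$. The variable $V=\phi_t^{\mu,w}(\xi)-\phi_t^{\mu,\bar w}(\xi)$ is at most $R_t$. Its mean is zero, because $w$ and $\bar w$ have the same law. Given $(w,\bar w)$, its two terms have laws $S_t(\mu,w)$ and $S_t(\mu,\bar w)$. Hence $\E\Delta_t\le\E|V|\le2\E R_t$. Now \eqref{domE} and Gr\"onwall's inequality give
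$$\E R_t\le(Ch+\vv t\e^{\lambda t})\,\e^{-\lambda't}.$$
By uniqueness, the scalar flow $\phi_t^{\mu,w}$ is non-decreasing. So the left side of \eqref{tag} equals
$$\E\phi_t^{\mu,w}(x)-\E\phi_t^{\mu,w}(y)=\E\phi_t^{\mu,w}(x)-\E\phi_t^{\mu,\bar w}(y)\le\E R_t.$$
Letting $\vv\to0$ proves \eqref{tag}.

\emph{$(ii)$ Two opposite couplings.} Put $\Delta_0=\W_1(\mu,\bar\mu)$ and $v_t=\E\phi_t^{\mu,L^0}(\xi)-\E\phi_t^{\bar\mu,L^0}(\xi)$. Apply Lemma \ref{lem-dom} to $(\mu,\bar\mu)$ with $h=0$. By \eqref{oneside} and \eqref{tag},
\begin{align*}
\E\Delta_t&\le\E\big|\phi_t^{\mu,w}(\xi)-\phi_t^{\bar\mu,\bar w}(\xi)\big|+\E\big|\phi_t^{\bar\mu,\bar w}(\xi)-\phi_t^{\bar\mu,\bar w}(\bar\xi)\big|\\
&\le2\E R_t-v_t+C\e^{-\lambda't}\Delta_0.
\end{align*}
Next apply the lemma to $(\bar\mu,\mu)$ with $h=0$, and mark the resulting objects by a star. The variable $\phi_t^{\bar\mu,w^*}(\xi)-\phi_t^{\mu,\bar w^*}(\xi)$ is at most $R^*_t$ and has mean $-v_t$. In the same way,
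$$\E\Delta^*_t\le2\E R^*_t+v_t+C\e^{-\lambda't}\Delta_0.$$
The unknown mean $v_t$ cancels in $D_t:=\frac12(\E\Delta_t+\E\Delta_t^*)$. Using \eqref{domE} for both couplings, we get
$$\e^{\lambda t}D_t\le C\e^{2C\lambda_3t}\Delta_0+2\vv t\e^{\lambda t}+2C\lambda_3\int_0^t\e^{\lambda s}D_s\,\d s.$$
By Gr\"onwall's inequality,
$$D_t\le C(1+2C\lambda_3t)\,\e^{-\lambda't}\Delta_0+2\vv t\e^{2C\lambda_3t}.$$
Both constructions couple the laws of $S_t(\mu,L^0)$ and $S_t(\bar\mu,L^0)$, so their $\mathcal W_1$-distance is at most $D_t$. Letting $\vv\to0$ proves the theorem for deterministic initial measures. The general case follows from the Kantorovich duality for $\mathcal W_1$, since $\mu_0$ and $\bar\mu_0$ are independent of $L^0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm4}$]
The two preceding proofs work for any admissible pair. So (i) and (ii) follow from the second part of Proposition \ref{pro-adm}.

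For (iii), let $K$ be the Lipschitz constant of $b$ in $x$, and let $\eta>0$ be a small time step. Below, $c$ denotes constants depending only on $K,\lambda_1,\lambda_2,\lambda_3$. Fix $\mu$, $x$ and $z\ne0$. Write $\phi=\phi^{\mu,L^0}$, $\mu_s=S_s(\mu,L^0)$, $u=z/|z|$ and
$$G_h(y,\varrho)=\<u,b(y+h,\varrho)-b(y,\varrho)\>.$$
The difference $v_s=\phi_s(x+z)-\phi_s(x)$ satisfies $|v_s-z|\le c\eta|z|$ for $s\le\eta$. Hence
\begin{equation}\label{step}
|v_\eta|\le\<u,v_\eta\>+c\eta^2|z|\le|z|+\int_0^\eta G_z(\phi_s(x),\mu_s)\,\d s+c\eta^2|z|.
\end{equation}

Choose $\rho\,\d a\le\nu^0$ of mass $M=\eta^{-2}$. Split off the corresponding independent compound Poisson part of $L^0$, and call its jumps marked. They have density $p(a)=M^{-1}|\si_0|^{-d}\rho(a/\si_0)$. Translations are continuous in $L^1$, so for all large $|\si_0|$,
\begin{equation}\label{flat}
\sup_{|h|\le\ell_0}\|p(\cdot+h)-p\|_{L^1}\le\eta.
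\end{equation}

Fix $s\le\eta$. On the event that a marked jump occurs before $s$, condition on everything except the size $a$ of the first such jump. Write $\phi_s(x)=y(a)$, $\mu_s=\varrho(a)$ and $B(a)=\<u,b(y(a),\varrho(a))\>$. Replacing $a$ by $a+h$ translates both the particle and the measure by $h$ at the jump time. By \eqref{cocycle} and Gr\"onwall's inequality,
$$\W_1(\varrho(a+h),\varrho(a))\le(1+c\eta)|h|,\qquad|y(a+h)-y(a)-h|\le c\eta|h|.$$
It follows that
\begin{equation}\label{BG}
\big|B(a+h)-B(a)-G_h(y(a),\varrho(a))\big|\le(\lambda_3+c\eta)|h|.
\end{equation}
In particular, $H(a):=B(a+z)-B(a)$ satisfies $|H|\le c|z|$.

Let $n$ be the least integer with $n|z|>\ell_0$. By ({\bf H}) and \eqref{BG} with $h=nz$,
$$\frac1n\sum_{j=0}^{n-1}H(a+jz)=\frac{B(a+nz)-B(a)}{n}\le(-\lambda_2+\lambda_3+c\eta)|z|.$$
Integrate against $p$. Since $j|z|\le\ell_0$, \eqref{flat} lets us replace each $H(a+jz)$ by $H(a)$, at the cost $c\eta|z|$. Then \eqref{BG} with $h=z$ yields
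$$\int G_z(y(a),\varrho(a))\,p(a)\,\d a\le(-\lambda_2+2\lambda_3+c\eta)|z|.$$
With probability $\e^{-Ms}$ there is no marked jump before $s$, and then we use $G_z\le K|z|$. As $\int_0^\eta\e^{-Ms}\,\d s\le\eta^2$, \eqref{step} gives
$$\E|v_\eta|\le\big(1-(\lambda_2-2\lambda_3)\eta+c\eta^2\big)|z|.$$

By \eqref{stab} and \eqref{cocycle}, $|\phi_\eta^{\mu,L^0}(y)-\phi_\eta^{\bar\mu,L^0}(y)|\le(\lambda_3\eta+c\eta^2)\W_1(\mu,\bar\mu)$ for all $y$. Integrating over an optimal coupling of $\mu$ and $\bar\mu$, we obtain
$$\E\W_1\big(S_\eta(\mu,L^0),S_\eta(\bar\mu,L^0)\big)\le\e^{-(\lambda_2-3\lambda_3-c\eta)\eta}\,\W_1(\mu,\bar\mu).$$
Iterate this, using \eqref{cocycle} and the independence of the increments of $L^0$. The last incomplete step costs a factor $\e^{c\eta}$. Taking $\eta$ small proves (iii).
\end{proof}

\section{Proof of Theorem \ref{thm3} and examples}\label{sec4}

\begin{proof}[Proof of Theorem $\ref{thm3}$]
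The process $L$ is the sum of a drift $\gamma t$ and a compound Poisson process of rate $\rho\ge0$. We take $b=v-\gamma$, where $v$ is smooth and $v(x)+x$ is bounded with bounded derivative. Let $K$ be the Lipschitz constant of $v$. Then ({\bf H}) holds with $\lambda_1=K$, $\lambda_2=1/2$, $\lambda_3=0$ and $\ell_0$ large. Let $\psi_t$ be the flow of
$$\d Y_t=v(Y_t)\,\d t+\d L^0_t.$$
It is of class $C^1$, and over a time $t$ it changes lengths by a factor in $[\e^{-Kt},\e^{Kt}]$.

\emph{$(i)$ Reduction to a bound on $\nabla\psi_t$.} Suppose that \eqref{goal} holds with $\lambda_0=0$. We claim that, for all $x$ and all unit vectors $u$,
\begin{equation}\label{grad}
\E|\nabla\psi_t(x)u|\le2C\e^{2\rho t}.
\end{equation}
The functional $\Phi(\mu)=\iint|y-y'|\,\mu(\d y)\mu(\d y')$ is $2$-Lipschitz for $\W_1$. Let $y=x+hu$ with $h>0$, and let $\mu_t^x$ be the flow started from $\delta_x$. Since there is no interaction, the flow started from $\frac12(\delta_x+\delta_y)$ is $\frac12(\mu_t^x+\mu_t^y)$. So \eqref{goal} gives
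$$I_h:=\E\Big[4\Phi\big(\tfrac12(\mu_t^x+\mu_t^y)\big)-2\Phi(\mu_t^x)-2\Phi(\mu_t^y)\Big]\le4Ch.$$
Let $X^x$ and $\tilde X^x$ be the solutions at time $t$, started from $x$, driven by the same $L^0$ and by independent copies of $L$. Then
$$I_h=\E\big[|X^x-\tilde X^y|+|X^y-\tilde X^x|-|X^x-\tilde X^x|-|X^y-\tilde X^y|\big].$$
The integrand is at most $2\e^{Kt}h$ in absolute value, and it is $o(h)$ on $\{X^x\ne\tilde X^x\}$. Let $J$ and $\tilde J$ be the derivatives of $X^x$ and $\tilde X^x$ in the direction $u$. By dominated convergence,
$$4C\ge\lim_{h\to0}\frac{I_h}h=\E\big[\big(|J|+|\tilde J|-|J-\tilde J|\big)\I_{\{X^x=\tilde X^x\}}\big].$$
The integrand is non-negative. With probability $\e^{-2\rho t}$, independently of $L^0$, neither copy of $L$ jumps before $t$, and then it equals $2|\nabla\psi_t(x)u|$. This proves \eqref{grad}. It remains to choose $v$ so that \eqref{grad} fails.

\emph{$(ii)$ A common noise with finitely many jumps.} Let $L^0$ be the sum of $\gamma_0t$ and a compound Poisson process of rate $\rho_0\ge0$. Take $v(x)=kx-\gamma_0$ near $0$, with $k>2\rho+\rho_0$. Until the first jump, $\psi_t(0)=0$. So $\E|\nabla\psi_t(0)u|\ge\e^{(k-\rho_0)t}$, which contradicts \eqref{grad}.

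\emph{$(iii)$ A twist in the plane.} Now let $d\ge2$, and let $L^0$ have a non-zero L\'evy measure. Choose a plane on which the projection $\Xi$ of $L^0$ still jumps. We let $v$ act as $-x$ on the orthogonal complement, so it suffices to work in the plane, which we identify with $\mathbb C$. After a dilation, we may assume that the L\'evy measure of $\Xi$ charges $\{9\le|a|\le11\}$. Let $\tau_1<\tau_2<\cdots$ be the times of the jumps in this set. Let $\Xi'$ be $\Xi$ with those jumps removed, and write $\tau=\tau_1$.

Let $\chi$ be smooth, equal to $1$ on $[19,21]$ and to $0$ outside $(18,22)$. For a parameter $\omega>0$, take a smooth field with
$$v(x)={\rm i}\omega\chi(|x|)x\quad\text{for }|x|\le50,\qquad v(x)=-x\quad\text{for }|x|\ge60.$$
Put $\zeta^\omega_t=\int_0^t\e^{-{\rm i}\omega s}\,\d\Xi'_s$, so that $\zeta^0=\Xi'$. The L\'evy-It\^o decomposition and Doob's inequality provide $T>0$ such that $\P(\sup_{t\le T}|\zeta_t^\omega|>1/2)\le1/4$ for every $\omega\ge0$. Hence the event
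$$E=\Big\{T/2\le\tau\le T,\quad\sup_{t\le T}|\Xi'_t|\le1/2,\quad\sup_{t\le T}|\zeta^\omega_t|\le1/2\Big\}$$
has probability at least $q:=\frac12\P(T/2\le\tau\le T)>0$. Neither $T$ nor $q$ depends on $\omega$.

Call a $C^1$ arc a \emph{crossing} if it lies in $A=\{20\le|x|\le24\}$, joins the two boundary circles, and its continuous argument stays in an interval of length $3\pi$. We claim that on $E$ the image under $\psi_\tau$ of every crossing $\Gamma$ contains at least
$$N=\lfloor\omega T/(4\pi)\rfloor-2$$
crossings with disjoint interiors.

Work on $E$. For $x\in A$, set $U_t(x)=\psi_t(x)-\Xi_t$, which is jointly continuous in $(t,x)$. Before $\tau$, the increments of the noise are at most $1$. Within the disc of radius $50$, the drift vanishes outside $\{18<|x|<22\}$. So $17\le|\psi_t(x)|\le25$ for $t<\tau$, and therefore
\begin{equation}\label{ann}
16.5\le|U_t(x)|\le25.5,\qquad t\le\tau,\ x\in A.
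\end{equation}
In particular, $U$ has a continuous argument on $[0,\tau]\times\Gamma$.

At the outer endpoint of $\Gamma$ the drift is never felt, so $U_t(x)=x$. At the inner endpoint, $\psi_t(x)=\e^{{\rm i}\omega t}(x+\zeta^\omega_t)$ for $t<\tau$, because this solution of the linear equation stays where $\chi=1$. Thus $|\e^{-{\rm i}\omega t}U_t(x)-x|\le1$ there, and the argument grows by at least $\omega T/2-\pi$ up to time $\tau$. The arguments at the two ends of $U_\tau(\Gamma)$ therefore differ by at least $\omega T/2-4\pi$.

Consequently, $U_\tau(\Gamma)$ contains $N$ subarcs with disjoint interiors, on each of which the range of the argument is an interval of length exactly $2\pi$. To find them, fix levels $2\pi$ apart, and cut at the first passage through each level and at the last visit to the previous level before that passage.

Now $\psi_\tau=U_\tau+\Xi_\tau$, with $8.5\le|\Xi_\tau|\le11.5$. Each subarc contains a point in the direction of $\Xi_\tau$ and a point in the opposite direction. By \eqref{ann}, their translates have modulus at least $25$ and at most $17$, respectively. Since $|\Xi_\tau|<|U_\tau|$, the translation changes the argument of each point by less than $\pi/2$. Hence each translated subarc contains a crossing, which proves the claim.

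\emph{$(iv)$ Growth of length.} Let $\Gamma=[20,24]$. The event $E$ does not depend on the crossing, so we can iterate the claim using the strong Markov property. With probability at least $q^n$, we have $\tau_n\le nT$, and $\psi_{\tau_n}(\Gamma)$ contains $N^n$ crossings with disjoint interiors. Each has length at least $4$. During $[\tau_n,\tau_n+1]$ the length shrinks at most by the factor $\e^{-K}$. Together with \eqref{grad}, this gives
$$4\e^{-K}(qN)^n\le\int_0^{nT+1}\E\,{\rm length}(\psi_t(\Gamma))\,\d t\le8C(nT+1)\,\e^{2\rho(nT+1)}.$$
If $\omega$ is so large that $qN>\e^{2\rho T}$, this fails for large $n$.
\end{proof}

We finish by showing that the thresholds in our results are optimal.

\begin{example}\label{exa}
Fix $\lambda_1,\lambda_2,\ell_0$. Write $[\mu]=\int y\,\mu(\d y)$, and let $P_\theta$ be the nearest-point projection onto the ball $\{|x|\le\theta\}$. Both $P_\theta$ and $2P_\theta-{\rm Id}$ are $1$-Lipschitz.

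(i) \emph{The threshold $\lambda_2$.} For $b(x,\mu)=-\lambda_2x+\lambda_3[\mu]$, the difference $\E[\mu_t]-\E[\bar\mu_t]$ is $\e^{-(\lambda_2-\lambda_3)t}$ times its initial value. So no noise gives a rate above $\lambda_2-\lambda_3$, and \eqref{goal} fails if $\lambda_3\ge\lambda_2$.

(ii) \emph{The threshold $\lambda_2/2$.} Let $\si=0$ and $\lambda_3>\lambda_2/2$. Choose $\lambda_2<k<k'\le\min\{2\lambda_3,k+\lambda_1\}$, and put
$$b(x,\mu)=-kx+\tfrac12k'[\mu]+k'P_\theta(x-[\mu]),\qquad\theta=\frac{(k-\lambda_2)\ell_0}{2k'}.$$
The first inequality in ({\bf H}) holds by the choice of $k'$ and $\theta$. The second holds because the last two terms equal $\frac12k'x+\frac12k'(2P_\theta-{\rm Id})(x-[\mu])$.

If $\mu_0$ has two atoms of equal mass, then so does $\mu_t$. Their half-difference solves $\dot y=-ky+k'P_\theta(y)$, whatever the common noise is. Every $y$ with $|y|=k'\theta/k$ is stationary. On the other hand, a Dirac mass remains a Dirac mass. The laws of these two flows stay at distance at least $k'\theta/k$, so \eqref{goal} fails for every $\si_0$.

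(iii) \emph{The threshold $\kappa(\nu)>\lambda_1$.} Let $d=1$, $\si=1$ and $\si_0=0$. Let $Z$ be a compound Poisson process whose L\'evy measure is absolutely continuous with mass $\lambda_1$, so that $\kappa(\nu)=\lambda_1$. For small $\theta$, the drift $b(x)=-2\lambda_2x+(2\lambda_2+\lambda_1)P_\theta(x)$ satisfies ({\bf H}). It equals $\lambda_1x$ on $[-\theta,\theta]$. The flow is monotone, and with probability $\e^{-\lambda_1t}$ there is no jump before $t$. So, for $0<h\le\theta\e^{-\lambda_1t}$, the solutions started from $h$ and from $0$ satisfy
$$\E X_t^h-\E X_t^0\ge\e^{-\lambda_1t}\,\e^{\lambda_1t}h=h.$$
Thus \eqref{goal} fails.
\end{example}

\begin{remark}
Example \ref{exa}(ii) explains why we do not build on the coupling of \cite[Section 2.3]{BLW}. There, whether a common jump is reflected depends on the index of the particle, so the particles of the second system need not receive the same jump.

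This affects the explicit rate obtained from \cite[Proposition 3.2]{BLW}. Take stable noises and $\lambda_1\ge\lambda_2$, and base the function in $({\bf H}_3)$ on the common noise alone. That rate is then positive for any $\lambda_3<\lambda_2$ once $|\si_0|$ is large, and the resulting contraction bound does not depend on $\si$. For the Lipschitz drift of Example \ref{exa}(ii), such a bound would survive the limit $\si\to0$ at fixed $t$, which is impossible for $\lambda_3>\lambda_2/2$. This does not contradict the qualitative statement of \cite[Theorem 1.2]{BLW}, which concerns small $\lambda_3$. Our results confirm that statement outside the case described in Remark \ref{rem-comp}(1), which we leave open.
\end{remark}

\end{document}
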